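\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hf}{\mathbb{H}}
\newcommand{\haus}{\,d\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\title[Free boundary regularity for a singular cooperative system]
{A short proof of free boundary regularity for a singular cooperative system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson, Shahgholian, Uraltseva and Weiss proved that the regular part of the free boundary in the system
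$$
\Delta \bu=\frac{\bu}{|\bu|}\chi_{\{|\bu|>0\}}
$$
is locally a $C^{1,\beta}$-surface. We give a short, self-contained proof, valid for every $\beta<1$. It needs neither an epiperimetric inequality nor any result on scalar obstacle problems. The main point is that the squared distance between two solutions is subharmonic. This reduces the improvement of flatness to Taylor's formula for harmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $D\subset\R^n$ be open, $n\ge2$ and $m\ge1$. Our subject is the system
\begin{equation}\label{system}
\Delta \bu=\frac{\bu}{|\bu|}\chi_{\{|\bu|>0\}},\qquad \bu:D\to\R^m,
\end{equation}
which is the Euler equation of the convex energy
\begin{equation}\label{energy}
\int_D(|\nabla\bu|^2+2|\bu|)\,dx .
\end{equation}
For $m=1$ this is the two-phase obstacle problem, and its non-negative solutions are those of the classical obstacle problem \cite{caff}.

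The vector-valued case was introduced by Andersson, Shahgholian, Uraltseva and Weiss \cite{asuw}. They obtained $C^{1,\beta}$-regularity of the regular part of the free boundary from an epiperimetric inequality modelled on \cite{weiss}. The same method has since been applied to other nonlinearities \cite{fsw,dz}, to the parabolic system \cite{afsw} and to almost minimisers \cite{djs1}. Analyticity of the regular part is proved in \cite{fk}, and $W^{2,\infty}$-regularity of solutions in \cite{dtw}. For the potential $|\bu|^p$ with $0<p<1$, De Silva, Jeon and Shahgholian \cite{djs2} use instead a viscosity improvement of flatness in the manner of \cite{desilva}, in which compactness comes from barriers and a Harnack inequality.

\subsection{Main result and plan of the paper}

We give a new proof of the main result of \cite{asuw} (Theorem 5 there; we use the numbering of the arXiv version). In our Theorem \ref{regular} it takes the following form: near a regular point, the whole free boundary consists of regular points and is a $C^{1,\beta}$-surface, where $\beta\in(0,1)$ is arbitrary. As in \cite{asuw}, regular points are defined through the limit of the Weiss energy (Definition \ref{defreg}), so no flatness is assumed.

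The proof is simpler than the original one in three places.
\begin{enumerate}
\item The epiperimetric inequality and the energy decay estimate are replaced by one compactness argument (Theorem \ref{improve}) and its iteration (Theorem \ref{decay}). Lemma \ref{distance} supplies both the compactness and the way back from $L^2$ to $L^\infty$, so no barrier or Harnack inequality is needed. Since we approximate by \emph{translated} half-plane solutions, the argument applies at all nearby free boundary points, whether or not $\nabla\bu$ is known to vanish there.
\item Quadratic growth, proved by a blow-up argument in \cite[Theorem 2]{asuw}, follows directly from Dirichlet's principle (Lemma \ref{growth}).
\item Homogeneous solutions of low energy are classified by examining one of least energy (Proposition \ref{homog}). This removes the eigenvalue estimates on spherical domains and the classification theorems for the one-phase and two-phase obstacle problems used in \cite{asuw}.
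\end{enumerate}

Much is borrowed. The monotonicity formula goes back to \cite{weiss} and the non-degeneracy argument to Caffarelli (see \cite{caff}). Their vector-valued versions, and most of Section \ref{sec-tools}, are in \cite{asuw}; we include the short proofs. The linearised system \eqref{linear} occurs in the proof of the epiperimetric inequality in \cite{asuw}, and the sign behind Lemma \ref{distance} is used there to prove uniqueness. The dimension reduction step \eqref{chain} appears in \cite[Corollary 1]{asuw}, and passing to a cone of least density is a familiar device for minimal surfaces. Improvement of flatness by linearisation originates with De Giorgi. For free boundaries see \cite{aw,desilva,asw}, and especially Andersson \cite{andersson}, who applies it to a system without a comparison principle. Expanding the Weiss energy in spherical harmonics is standard (see for example \cite{csv}), and the addition of variables in the Appendix comes from axially symmetric potential theory \cite{weinstein}.

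The central step comes first, in Section \ref{sec-improve}. It relies on the elementary facts of Section \ref{sec-tools} and on the Appendix, both of which are independent of the other sections. Section \ref{sec-mon} provides homogeneous blow-up limits, Section \ref{sec-decay} contains the iteration and Section \ref{sec-homog} the classification. Section \ref{sec-reg} concludes the proof.

\subsection{Notation}

We write $x=(x',x_n)$ and $s_+=\max(s,0)$. The open ball with centre $x^0$ and radius $r$ is $B_r(x^0)$, and $B_r=B_r(0)$, $B_r^\pm=B_r\cap\{\pm x_n>0\}$. Coordinate vectors are denoted by $e^i$ in $\R^n$ and by $\be^j$ in $\R^m$. Constants $C$ depend only on $n$ and $m$, and in Sections \ref{sec-decay} and \ref{sec-reg} also on $\beta$.

We use only basic properties of Sobolev, harmonic and subharmonic functions, and the interior estimate
\begin{equation}\label{interior}
\|f\|_{W^{2,p}(B_{1/2})}\le C(n,p)\big(\|f\|_{L^1(B_1)}+\|\Delta f\|_{L^\infty(B_1)}\big),\qquad 1<p<\infty;
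\end{equation}
see \cite{gt}. For $p>n$ the left-hand side controls the $C^{1,1-n/p}$-norm.

A \emph{solution} is a map $\bu\in W^{1,2}_{\rm loc}(D;\R^m)$ satisfying \eqref{system} in the sense of distributions. It belongs to $C^1$ and to $W^{2,p}_{\rm loc}$ for all $p<\infty$. Since $\nabla\bu$ and $D^2\bu$ vanish a.e.\ in $\{\bu=0\}$, the system is equivalent to
\begin{equation}\label{two}
|\Delta\bu|\le1\quad\text{and}\quad\bu\cdot\Delta\bu=|\bu|\qquad\text{a.e.}
\end{equation}
We put
$$
\Gamma(\bu)=D\cap\partial\{|\bu|>0\},\qquad
\Gamma_0(\bu)=\Gamma(\bu)\cap\{\nabla\bu=0\},\qquad
\bu_{x^0,r}(x)=\frac{\bu(x^0+rx)}{r^2}.
$$
These rescalings preserve the class of solutions, as do orthogonal transformations of $\R^n$ and $\R^m$. The \emph{half-plane solutions} are
$$
\bh_{\nu,t,\be}(x)=\tfrac12(x\cdot\nu-t)_+^2\,\be,\qquad
\nu\in\R^n,\quad\be\in\R^m,\quad|\nu|=|\be|=1,\quad t\in\R .
$$
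We denote the set of all of them by $\Hf^*$, and the subset with $t=0$ by $\Hf$.

\section{The Improvement of Flatness}\label{sec-improve}

The difference of two solutions obeys the same basic estimates as a harmonic function, whatever the two free boundaries look like.

\begin{lem}\label{distance}
If $\bu$ and $\bv$ are solutions in $B_{2r}$, then $\bw=\bu-\bv$ satisfies
$$
r^n\sup_{B_r}|\bw|^2+r^2\int_{B_r}|\nabla\bw|^2\le C\int_{B_{2r}}|\bw|^2 .
$$
\end{lem}

\begin{proof}
By \eqref{two},
$$
\bw\cdot\Delta\bw=(|\bu|-\bu\cdot\Delta\bv)+(|\bv|-\bv\cdot\Delta\bu)\ge0,
$$
so $\Delta|\bw|^2\ge2|\nabla\bw|^2$. The mean value inequality bounds the first term. Testing with a cut-off function bounds the second.
\end{proof}

\begin{thm}\label{improve}
Let $\beta\in(0,1)$. There are $\rho\in(0,1)$ and $\eps_0>0$, depending only on $n,m,\beta$, with the following property. If $\bu$ is a solution in $B_1$, $0\in\Gamma(\bu)$, $0<\eps\le\eps_0$ and
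$$
\sup_{B_1}|\bu-\bh|\le\eps\quad\text{for some }\bh\in\Hf^*,
$$
then
$$
\sup_{B_\rho}|\bu-\tilde\bh|\le\rho^{2+\beta}\eps\quad\text{for some }\tilde\bh\in\Hf^*.
$$
\end{thm}

\begin{proof}
Fix $\rho\le1/32$ with $C_0\rho^3<\rho^{2+\beta}$, where $C_0=C_0(n,m)$ is the constant in \eqref{back} below. If no $\eps_0$ works, there are counterexamples $\bu_k,\bh_k,\eps_k$ with $\eps_k\to0$. After orthogonal transformations,
$$
\bh_k=\bh(\cdot-t_ke^n),\qquad\text{where }\bh=\tfrac12(x_n)_+^2\,\be^1 .
$$
Since $0\in\Gamma(\bu_k)$, Corollary \ref{strip} gives $t_k\to0$. Set
$$
\bv_k=\bu_k(\cdot+t_ke^n),\qquad\bw_k=\frac{\bv_k-\bh}{\eps_k}.
$$

\noindent\textbf{Step 1: The linearised system.}
For large $k$ we have $|\bw_k|\le1$ in $B_{1/2}$. By Lemma \ref{distance}, $\bw_k$ is bounded in $W^{1,2}(B_{1/4};\R^m)$. A subsequence therefore converges in $L^2(B_{1/4};\R^m)$ to some $\bw=(w^1,\dots,w^m)\in W^{1,2}(B_{1/4};\R^m)$ with $|\bw|\le1$. By Corollary \ref{strip}, $\bw_k=0$ in $B_{1/4}\cap\{x_n<-2\sqrt{n\eps_k}\}$, so $\bw=0$ in $B_{1/4}^-$.

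On a compact subset of $B_{1/4}^+$ the function $|\bh|=x_n^2/2$ is bounded away from zero. Hence, uniformly on that subset,
$$
\Delta\bw_k=\frac1{\eps_k}\left(\frac{\bh+\eps_k\bw_k}{|\bh+\eps_k\bw_k|}-\frac{\bh}{|\bh|}\right)
=\frac{2}{x_n^2}\big(\bw_k-(\bw_k\cdot\be^1)\be^1\big)+O(\eps_k).
$$
In the limit,
\begin{equation}\label{linear}
\Delta w^1=0\quad\text{and}\quad\Delta w^j=\frac{2}{x_n^2}\,w^j\quad(j\ge2)\qquad\text{in }B_{1/4}^+ .
\end{equation}
By Lemma \ref{taylor} of the Appendix there are $a\in\R$, $b\in\R^{n-1}$ and $\bd\in\R^m$ with $\bd\cdot\be^1=0$ such that
\begin{equation}\label{expansion}
|\bw-\bp|\le C|x|^3\ \text{ a.e.\ in }B_{1/8},\qquad
\bp:=(x_n)_+(a+b\cdot x')\,\be^1+\tfrac12(x_n)_+^2\,\bd .
\end{equation}

\noindent\textbf{Step 2: The new half-plane solution.}
The map $\bp$ is tangent to $\Hf^*$ at $\bh$. Indeed, let
$$
\bh^s(x)=\frac12\left(\frac{x_n+s\,b\cdot x'}{\sqrt{1+s^2|b|^2}}+sa\right)_+^2\frac{\be^1+s\bd}{\sqrt{1+s^2|\bd|^2}} .
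$$
Then $\bh^s\in\Hf^*$, the map $(s,x)\mapsto\bh^s(x)$ is $C^1$, $\bh^0=\bh$, and $\partial_s\bh^s=\bp$ at $s=0$. Consequently
$$
\frac{\bv_k-\bh^{\eps_k}}{\eps_k}\to\bw-\bp\qquad\text{in }L^2(B_{1/4};\R^m).
$$
We apply Lemma \ref{distance} again, now to the solutions $\bv_k$ and $\bh^{\eps_k}$. With \eqref{expansion} it gives
\begin{equation}\label{back}
\limsup_{k\to\infty}\frac1{\eps_k}\sup_{B_{2\rho}}|\bv_k-\bh^{\eps_k}|
\le C\left(\rho^{-n}\int_{B_{4\rho}}|\bw-\bp|^2\right)^{1/2}\le C_0\rho^3<\rho^{2+\beta}.
\end{equation}
As $t_k\to0$, for large $k$ the conclusion of the theorem holds for $\bu_k$ with $\tilde\bh=\bh^{\eps_k}(\cdot-t_ke^n)$. This is a contradiction.
\end{proof}

\section{Technical tools}\label{sec-tools}

Every minimiser $\bu$ of \eqref{energy} with prescribed boundary values is a solution. Indeed, comparing $\bu$ with $\bu\pm s\boldsymbol\phi$ and letting $s\to0$ gives $|\int\nabla\bu\cdot\nabla\boldsymbol\phi|\le\int|\boldsymbol\phi|$ for all test functions $\boldsymbol\phi$. Thus $|\Delta\bu|\le1$ and $\bu$ is continuous. In the open set $\{|\bu|>0\}$ the first variation gives $\Delta\bu=\bu/|\bu|$, and \eqref{two} follows.

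\begin{lem}[Compactness]\label{compact}
A sequence of solutions which is bounded in $L^1_{\rm loc}$ has a subsequence converging in $C^1_{\rm loc}$ to a solution.
\end{lem}

\begin{proof}
By \eqref{interior} with $p>n$, a subsequence converges in $C^1_{\rm loc}$ and weakly in $W^{2,p}_{\rm loc}$. Both relations in \eqref{two} pass to the limit.
\end{proof}

The function $\bq\mapsto\sqrt{|\bq|^2+s^2}$ is smooth and convex for $s>0$, so every solution satisfies
$$
\Delta\sqrt{|\bu|^2+s^2}\ge\frac{\bu\cdot\Delta\bu}{\sqrt{|\bu|^2+s^2}}=\frac{|\bu|}{\sqrt{|\bu|^2+s^2}} .
$$
Letting $s\to0$ we obtain, in the sense of distributions,
\begin{equation}\label{kato}
\Delta|\bu|\ge\chi_{\{|\bu|>0\}} .
\end{equation}

\begin{prop}[Non-degeneracy]\label{ndeg}
If $\bu$ is a solution in $D$, $x^0\in\overline{\{|\bu|>0\}}$ and $\overline{B_r(x^0)}\subset D$, then $\sup_{B_r(x^0)}|\bu|\ge r^2/(2n)$.
\end{prop}

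\begin{proof}
By continuity we may assume $\bu(x^0)\ne0$. The function $|\bu|-|x-x^0|^2/(2n)$ is positive at $x^0$, and by \eqref{kato} it is subharmonic in $B_r(x^0)\cap\{|\bu|>0\}$. So it is positive at a boundary point of this set. At that point $\bu\neq0$, so the point lies on $\partial B_r(x^0)$.
\end{proof}

\begin{cor}\label{strip}
Let $\bu$ be a solution in $B_1$ with $\sup_{B_1}|\bu-\bh_{\nu,t,\be}|\le\eps$, and suppose that $\delta:=2\sqrt{n\eps}\in(0,1/4]$. Then for $x\in B_{3/4}$,
$$
\bu(x)=0\ \text{ if }x\cdot\nu-t<-\delta,\qquad\bu(x)\ne0\ \text{ if }x\cdot\nu-t>\delta .
$$
In particular, $0\in\Gamma(\bu)$ implies $|t|\le\delta$.
\end{cor}

\begin{proof}
In the first case $|\bu|\le\eps<\delta^2/(2n)$ in $B_\delta(x)$, and Proposition \ref{ndeg} applies. In the second case $|\bh_{\nu,t,\be}(x)|>\delta^2/2>\eps$.
\end{proof}

\section{Monotonicity formula and quadratic growth}\label{sec-mon}

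The Weiss energy is
$$
W(\bu,x^0,r)=M(\bu_{x^0,r}),\qquad\text{where}\quad
M(\bv)=\int_{B_1}(|\nabla\bv|^2+2|\bv|)-2\int_{\partial B_1}|\bv|^2\haus .
$$

\begin{lem}\label{mon}
Let $\bu$ be a solution in $D$ and write $\bu_r=\bu_{x^0,r}$. As long as $\overline{B_r(x^0)}\subset D$,
$$
\frac{d}{dr}W(\bu,x^0,r)=\frac2r\int_{\partial B_1}|x\cdot\nabla\bu_r-2\bu_r|^2\haus .
$$
In particular the limit $W(\bu,x^0,0+)\in[-\infty,\infty)$ exists. If $D=\R^n$ and $W(\bu,x^0,\cdot)$ is constant, then $(x-x^0)\cdot\nabla\bu=2\bu$ in $\R^n$.
\end{lem}

\begin{proof}
Let $\dot\bu_r=\partial_r\bu_r=(x\cdot\nabla\bu_r-2\bu_r)/r\in W^{1,2}(B_1;\R^m)$. We have $\partial_r|\bu_r|=\Delta\bu_r\cdot\dot\bu_r$ a.e. This follows from the equation where $\bu_r\neq0$, and from $\dot\bu_r=0$ a.e.\ in $\{\bu_r=0\}$. By the divergence theorem,
\begin{align*}
\frac{d}{dr}M(\bu_r)
&=2\int_{B_1}(\nabla\bu_r\cdot\nabla\dot\bu_r+\Delta\bu_r\cdot\dot\bu_r)-4\int_{\partial B_1}\bu_r\cdot\dot\bu_r\haus\\
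&=2\int_{\partial B_1}(x\cdot\nabla\bu_r-2\bu_r)\cdot\dot\bu_r\haus .\qedhere
\end{align*}
\end{proof}

\begin{lem}[Quadratic growth]\label{growth}
If $\bu$ is a solution in $D$, $x^0\in\Gamma_0(\bu)$ and $\overline{B_r(x^0)}\subset D$, then
$$
2\int_{B_1}|\bu_{x^0,r}|\le W(\bu,x^0,r)+C .
$$
\end{lem}

\begin{proof}
Let $\bv=\bu_{x^0,r}$, and let $\bff$ be harmonic in $B_1$ with $\bff=\bv$ on $\partial B_1$. Since $|\Delta(\bff-\bv)|\le1$, the maximum principle and \eqref{interior} give $\|\bff-\bv\|_{C^1(B_{1/2})}\le C$. Both $\bv$ and $\nabla\bv$ vanish at $0$, so $|\bff(0)|+|\nabla\bff(0)|\le C$.

Expand $\bff=\sum_{k\ge0}\bff_k$ in homogeneous harmonic polynomials of degree $k$. By Dirichlet's principle and orthogonality,
$$
M(\bv)-2\int_{B_1}|\bv|\ge\int_{B_1}|\nabla\bff|^2-2\int_{\partial B_1}|\bff|^2\haus
=\sum_{k\ge0}(k-2)\int_{\partial B_1}|\bff_k|^2\haus .
$$
Only $\bff_0=\bff(0)$ and $\bff_1=x\cdot\nabla\bff(0)$ contribute negative terms, so the sum is at least $-C$.
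\end{proof}

By a \emph{homogeneous solution} we mean a solution $\bv\not\equiv0$ in $\R^n$ with $x\cdot\nabla\bv=2\bv$.

\begin{cor}\label{blowup}
Let $\bu$ be a solution and $x^0\in\Gamma_0(\bu)$. Along some sequence $r_k\to0$, the rescalings $\bu_{x^0,r_k}$ converge in $C^1_{\rm loc}(\R^n;\R^m)$ to a homogeneous solution $\bv$ with $M(\bv)=W(\bu,x^0,0+)$.
\end{cor}

\begin{proof}
For each $R>0$, Lemmas \ref{mon} and \ref{growth} show that
$\int_{B_R}|\bu_{x^0,r}|=R^{n+2}\int_{B_1}|\bu_{x^0,Rr}|$
stays bounded as $r\to0$. Lemma \ref{compact} yields a limit $\bv$, and $\bv\not\equiv0$ by Proposition \ref{ndeg}. For every $R>0$,
$$
W(\bv,0,R)=\lim_{k\to\infty}W(\bu,x^0,Rr_k)=W(\bu,x^0,0+).
$$
Hence $\bv$ is homogeneous by Lemma \ref{mon}, and $R=1$ gives the value of $M(\bv)$.
\end{proof}

\section{Decay of flatness and uniqueness of blow-up limits}\label{sec-decay}

To iterate Theorem \ref{improve} we need to know that nearby half-plane solutions have nearby parameters.

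\begin{lem}\label{param}
If $|t|\le r/4$ and $\sup_{B_r}|\bh_{\nu,t,\be}-\bh_{\tilde\nu,\tilde t,\tilde\be}|\le\delta r^2$ with $\delta\le1/64$, then
$$
|\nu-\tilde\nu|+|\be-\tilde\be|+|t-\tilde t|/r\le C\delta .
$$
\end{lem}

\begin{proof}
By scaling, let $r=1$. In the ball $B=B_{1/4}(3\nu/4)$ we have $|\bh_{\nu,t,\be}|\ge1/32$, so both solutions take values in $\{|\bq|\ge1/64\}$ there. On this set the maps $\bq\mapsto\bq/|\bq|$ and $\bq\mapsto\sqrt{2|\bq|}$ are Lipschitz. The first gives $|\be-\tilde\be|\le C\delta$. The second shows that the affine functions $x\cdot\nu-t$ and $x\cdot\tilde\nu-\tilde t$ differ by at most $C\delta$ in $B$, which bounds the difference of their coefficients.
\end{proof}

\begin{thm}\label{decay}
Let $\beta\in(0,1)$. There is $\eps_1=\eps_1(n,m,\beta)>0$ with the following property. If $\bu$ is a solution in $B_1$, $0\in\Gamma(\bu)$, $0<\eps\le\eps_1$ and $\sup_{B_1}|\bu-\bh_{\nu_0,t_0,\be_0}|\le\eps$, then there is $\bh_{\nu,0,\be}\in\Hf$ such that
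$$
|\nu-\nu_0|\le C\eps\qquad\text{and}\qquad
|\bu(x)-\bh_{\nu,0,\be}(x)|\le C\eps|x|^{2+\beta}\quad\text{for }x\in B_1 .
$$
\end{thm}

\begin{proof}
Let $r_k=\rho^k$. We apply Theorem \ref{improve} successively to $\bu_{0,r_k}$, with $\eps r_k^\beta$ in place of $\eps$. This gives $\bh_k=\bh_{\nu_k,t_k,\be_k}$ such that
$$
\sup_{B_{r_k}}|\bu-\bh_k|\le\eps r_k^{2+\beta}\qquad(k\ge0).
$$
For small $\eps_1$, Corollary \ref{strip} applied to $\bu_{0,r_k}$ gives $|t_k|\le r_k/4$. In particular $t_k\to0$. Lemma \ref{param} in $B_{r_{k+1}}$ then yields
$$
|\nu_{k+1}-\nu_k|+|\be_{k+1}-\be_k|\le C\eps r_k^\beta,\qquad|t_{k+1}-t_k|\le C\eps r_k^{1+\beta}.
$$
Summing the geometric series, we find unit vectors $\nu$ and $\be$ with
$$
|\nu_k-\nu|+|\be_k-\be|\le C\eps r_k^\beta,\qquad|t_k|\le C\eps r_k^{1+\beta}.
$$
It follows that $|\bh_k-\bh_{\nu,0,\be}|\le C\eps r_k^{2+\beta}$ in $B_{r_k}$. Given $x\neq0$, it remains to choose $k$ with $r_{k+1}\le|x|<r_k$.
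\end{proof}

\section{Homogeneous solutions of least energy}\label{sec-homog}

For a homogeneous solution $\bv$, integration by parts and \eqref{two} give
\begin{equation}\label{mass}
M(\bv)=\int_{B_1}(2|\bv|-\bv\cdot\Delta\bv)=\int_{B_1}|\bv| .
\end{equation}
In particular $M$ is constant on $\Hf$. Following \cite{asuw} we call its value there $\alpha_n/2$, so that
$$
\alpha_n=\int_{B_1}(x_n)_+^2=\int_{B_1}\frac{|x|^2}{2n}.
$$

\begin{prop}\label{homog}
Every homogeneous solution $\bv$ satisfies $M(\bv)\ge\alpha_n/2$, with equality only if $\bv\in\Hf$.
\end{prop}

\begin{proof}
Let $\mu\le\alpha_n/2$ be the infimum of $M$ over all homogeneous solutions. It is attained: a minimising sequence is bounded in $L^1_{\rm loc}$ by \eqref{mass} and homogeneity, a subsequence converges by Lemma \ref{compact}, and the limit is non-zero by Proposition \ref{ndeg} at the origin. It therefore suffices to show that every homogeneous solution $\bv$ with $M(\bv)=\mu$ belongs to $\Hf$.

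Let $z\in\Gamma_0(\bv)$. By Corollary \ref{blowup}, Lemma \ref{mon} and the identity $\bv_{z,r}=\bv(z/r+\cdot)$,
\begin{equation}\label{chain}
\mu\le W(\bv,z,0+)\le\lim_{r\to\infty}W(\bv,z,r)=M(\bv)=\mu .
\end{equation}
Thus $W(\bv,z,\cdot)$ is constant, and $(x-z)\cdot\nabla\bv=2\bv=x\cdot\nabla\bv$. This proves that
$$
\Gamma_0(\bv)\subset L:=\{z\in\R^n:\ z\cdot\nabla\bv\equiv0\}.
$$
Since $\bv$ is not constant, $L$ is a proper linear subspace.

Next, the closed set $Z=\{\bv=0\}\cap\{\nabla\bv=0\}$ has positive measure. Otherwise $\bv\ne0$ a.e., and $|\bv|-|x|^2/(2n)$ is subharmonic by \eqref{kato}. The mean value inequality at the origin and \eqref{mass} would then give $\mu\ge\alpha_n$, which is false.

Hence $\R^n\setminus L$ meets both $Z$ and its non-empty open complement. It does not meet $\partial Z$, because $\partial Z\subset\Gamma_0(\bv)\subset L$. So $\R^n\setminus L$ is disconnected. This means that $L$ is a hyperplane $\{x\cdot\nu=0\}$, and one of its sides, say $\{x\cdot\nu<0\}$, lies in $Z$. By the definition of $L$, the map $\bv$ depends only on $x\cdot\nu$. Homogeneity gives $\bv=\frac12(x\cdot\nu)_+^2\,\be$ with $\be\neq0$, and the equation gives $|\be|=1$.
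\end{proof}

\begin{definition}[{\cite[Definition 1]{asuw}}]\label{defreg}
The set of regular free boundary points of a solution $\bu$ is
$$
\mathcal R_{\bu}=\{x\in\Gamma_0(\bu):\ W(\bu,x,0+)=\alpha_n/2\}.
$$
\end{definition}

\section{Regularity}\label{sec-reg}

\begin{thm}[Regularity]\label{regular}
Let $\bu$ be a solution of \eqref{system} in $D$, for instance a minimiser of \eqref{energy}, and let $\beta\in(0,1)$. Then $\mathcal R_{\bu}$ is open relative to $\Gamma(\bu)$ and is locally a $C^{1,\beta}$-surface of dimension $n-1$.
\end{thm}

\begin{proof}
Let $x^0\in\mathcal R_{\bu}$, and let $\eps\in(0,\eps_1]$ be small, depending only on $n,m,\beta$. By Corollary \ref{blowup} and Proposition \ref{homog}, a sequence of rescalings at $x^0$ converges locally uniformly to an element of $\Hf$. After translating, rescaling and rotating, we may therefore assume that $x^0=0$, $B_2\subset D$ and
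$$
\sup_{B_2}|\bu-\bh_{e^n,0,\be}|\le\eps .
$$
For each $z\in\Gamma(\bu)\cap B_1$, Theorem \ref{decay} applies to $\bu(z+\cdot)$. It provides a half-plane solution $\bh_z(x)=\frac12((x-z)\cdot\nu(z))_+^2\,\be(z)$ with
\begin{equation}\label{pointwise}
|\nu(z)-e^n|\le C\eps,\qquad|\bu(x)-\bh_z(x)|\le C\eps|x-z|^{2+\beta}\quad\text{for }x\in B_1(z).
\end{equation}
Thus $\nabla\bu(z)=0$, and the only blow-up limit at $z$ is $\bh_z(z+\cdot)\in\Hf$. By Corollary \ref{blowup}, $z\in\mathcal R_{\bu}$. This proves the first assertion.

Now let $y,z\in\Gamma(\bu)\cap B_{1/4}$ and $r=|y-z|>0$. By \eqref{pointwise} at $y$ and at $z$, we have $|\bh_z-\bh_y|\le C\eps r^{2+\beta}$ in $B_r(z)$. Lemma \ref{param}, with the origin moved to $z$, gives
\begin{equation}\label{holder}
|\nu(y)-\nu(z)|\le C\eps|y-z|^\beta,\qquad|(y-z)\cdot\nu(y)|\le C\eps|y-z|^{1+\beta}.
\end{equation}
Since $|\nu(y)-e^n|\le C\eps$, it follows that $|y_n-z_n|\le C\eps|y-z|$. For small $\eps$ this implies $|y_n-z_n|\le|y'-z'|$.

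So each vertical segment of the cylinder $Q=\{|x'|<1/8,\ |x_n|<1/8\}$ meets $\Gamma(\bu)$ at most once. By Corollary \ref{strip} it contains points with $\bu=0$ and points with $\bu\ne0$, so it meets $\Gamma(\bu)$ exactly once. Hence $\mathcal R_{\bu}\cap Q=\Gamma(\bu)\cap Q$ is the graph of a Lipschitz function $g$ on $\{|x'|<1/8\}$. The second inequality in \eqref{holder} shows that $g$ is differentiable at every point, with
$$
\nabla g(y')=-\frac{\nu'(y)}{\nu_n(y)},\qquad y=(y',g(y')).
$$
The first inequality in \eqref{holder} then shows that $\nabla g\in C^{0,\beta}$.
\end{proof}

\section{Appendix}

\begin{lem}\label{taylor}
Let $w\in W^{1,2}(B_{1/4})$ satisfy $|w|\le1$ in $B_{1/4}$ and $w=0$ in $B_{1/4}^-$.
\begin{enumerate}
\item If $\Delta w=0$ in $B_{1/4}^+$, then there are $a\in\R$ and $b\in\R^{n-1}$ such that
$$|w-x_n(a+b\cdot x')|\le C|x|^3\quad\text{in }B_{1/8}^+.$$
\item If $\Delta w=2w/x_n^2$ in $B_{1/4}^+$, then there is $d\in\R$ such that
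$$|w-\tfrac12d\,x_n^2|\le C|x|^3\quad\text{in }B_{1/8}^+.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) The trace of $w$ on $\{x_n=0\}$ vanishes. So the odd reflection of $w|_{B_{1/4}^+}$ is harmonic in $B_{1/4}$ and bounded by $1$. Its third derivatives are bounded by $C$ in $B_{1/8}$. Its second order Taylor polynomial at $0$ is odd in $x_n$, hence of the form $x_n(a+b\cdot x')$.

(2) The function $w$ is smooth in $B_{1/4}^+$, and $v=w/x_n^2$ satisfies
$$
\Delta v+\frac4{x_n}\partial_nv=\frac1{x_n^2}\left(\Delta w-\frac{2w}{x_n^2}\right)=0 .
$$
Here $\partial_n^2+\frac4{x_n}\partial_n$ is the radial Laplacian in $\R^5$. Let $\mathcal B$ be the ball of radius $1/4$ about the origin in $\R^{n-1}\times\R^5$. Then $V(x',y)=v(x',|y|)$ is harmonic in $\mathcal B\setminus\{y=0\}$. Since $|V|\le|y|^{-2}$,
$$
\int_{\mathcal B\cap\{|y|<\delta\}}|V|\le C\delta^3\qquad\text{for all }\delta>0 .
$$
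Let $\phi\in C_0^\infty(\mathcal B)$, and let $\eta\in C_0^\infty(\{|y|<1\})$ equal $1$ near $y=0$. Then
$$
\int_{\mathcal B}V\Delta\phi=\int_{\mathcal B}V\,\Delta\big(\phi\,\eta(y/\delta)\big)=O(\delta^{-2}\delta^3)\to0\qquad\text{as }\delta\to0 .
$$
By Weyl's lemma $V$ extends to a harmonic function in $\mathcal B$. As $\|V\|_{L^1(\mathcal B)}\le C$, its gradient is bounded by $C$ in the concentric ball of radius $1/8$. Therefore $|v(x)-V(0)|\le C|x|$ in $B_{1/8}^+$, and we may take $d=2V(0)$.
\end{proof}

\end{document}
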